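# The equivariant Atiyah–Patodi–Singer theorem without a spectral gap and beyond polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochs, Wang and Wang proved an equivariant Atiyah–Patodi–Singer formula for proper actions. They assume a spectral gap for the boundary operator and, for discrete groups, polynomial growth of the conjugacy class. For real reductive groups we remove the gap hypothesis entirely. For discrete groups we replace polynomial growth by a convolution inequality. We prove this inequality for every conjugacy class in mapping class groups, virtually special groups, and groups hyperbolic relative to virtually nilpotent subgroups. We also show that the growth hypothesis cannot simply be dropped: the delocalised eta invariant of an invertible Dirac operator can diverge.

## 1. Introduction

### 1.1 Setting

We use the setting of [HWW]. A unimodular locally compact group $G$ acts properly, isometrically and cocompactly on an oriented even-dimensional Riemannian manifold $M$ with boundary $N$. Let $D$ be the Dirac operator of a graded equivariant Clifford module $E$ with an invariant Hermitian Clifford connection. All structures are products on a collar $N\times[0,1)$, where
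$$D_+=\sigma(\partial_u+A).$$
Here $u$ is the inward coordinate, $\sigma$ is unitary, and $A$ is the boundary Dirac operator.

Fix $g\in G$ with unimodular centraliser $Z$. Fix $0\le\chi\in C_c^\infty(M)$, independent of $u$ for $u\le 3/4$, with $\int_G\chi(\gamma x)^2d\gamma=1$. For an invariant operator $T$ and a function $\Phi$ on $G$, put
$$T(\gamma)=\chi\gamma T\chi,\qquad \operatorname{TR}(T)(\gamma)=\operatorname{Tr}T(\gamma),\qquad \tau_g(\Phi)=\int_{G/Z}\Phi(xgx^{-1})\,d(xZ).$$
The $g$-trace of [HWW] is $\operatorname{Tr}_g=\tau_g\circ\operatorname{TR}$. When the limits exist, set
$$\eta_g^t=\frac2{\sqrt\pi}\int_t^\infty\operatorname{Tr}_g(Ae^{-s^2A^2})\,ds,\qquad \eta_g=\lim_{t\downarrow0}\eta^t_g,\qquad h_g=\lim_{s\to\infty}\operatorname{Tr}_g(e^{-sA^2}).$$
Let $c_g$ be a cutoff function for $Z$, so that $\int_Zc_g(zx)\,dz=1$, and let $\mathrm{AS}_g(D)$ be the Atiyah–Segal–Singer integrand. The formula in question is
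$$\operatorname{ind}_g(D)=\int_{M^g}c_g\,\mathrm{AS}_g(D)-\frac{\eta_g+h_g}2. \tag{1.1}$$
Say that $A$ has a *gap* if $0$ is outside its spectrum or isolated in it.

### 1.2 Previous results

Hochs, Wang and Wang [HWW] proved (1.1), assuming a gap, in three cases:

- $g=e$;
- $G$ is connected, linear and semisimple, and $g$ is semisimple;
- $G$ is discrete and finitely generated, and the class of $g$ has polynomial growth.

For Lie groups, the best results I know are those of Piazza, Posthuma, Song and Tang [PPST1, PPST2]. They treat connected linear reductive groups. They either assume a gap or replace $A$ by an invertible smoothing perturbation. Without a gap, there are results for Galois coverings when $g=e$ [Ra] or the class of $g$ is finite [Lo, PS1].

For discrete groups, classes of polynomial growth were also treated in [Lo, XY]. Puschnigg [Pu] extended $\tau_g$ to a holomorphically closed subalgebra of $C_r^*G$ for hyperbolic groups. Chen, Wang, Xie and Yu [CWXY] proved the index formula for coverings with hyperbolic group. They also proved that $\eta_g$ converges for invertible $A$ if the class has subexponential growth, or if the gap is sufficiently large. The recent extension of Puschnigg's theorem to right-angled Hecke algebras [NPRS] still assumes hyperbolicity.

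Piazza and Schick [PS2] gave a divergent $\eta_g$ for an operator without a gap. In [HWW] it is suggested that the growth hypothesis might be removable.

### 1.3 New results

In a finitely generated group, write $|\gamma|$ for word length and $B_L$ for the ball of radius $L$.

**Definition.** A conjugacy class $C$ is *tempered* if for every $\varepsilon>0$ there are $m\ge2$ and $c>0$ such that
$$\sum_{\gamma\in C}(f_1*\dots*f_m)(\gamma)\le c\,e^{\varepsilon mL}\prod_{k=1}^m\|f_k\|_{\ell^2} \tag{1.2}$$
for all $L\ge1$ and all $f_k\ge0$ supported in $B_L$.

Classes of subexponential growth are tempered, by Cauchy–Schwarz with $m=2$.

By a *real reductive group* we mean the real points of a connected reductive algebraic group, or a quotient of such a group by a finite central subgroup. This includes all connected linear reductive groups.

**Theorem A.** *In each of the following cases, $\eta_g^t$ converges absolutely, $\eta_g$ and $h_g$ exist, and (1.1) holds.*

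*(a) $G$ is real reductive and $g$ is semisimple. Nothing is assumed about the spectrum of $A$.*

*(b) $g=e$. Nothing is assumed about the spectrum of $A$.*

*(c) $G$ is discrete and finitely generated, the class of $g$ is tempered, and $A$ has a gap, however small. In this case $\tau_g$ induces a homomorphism $K_0(C_r^*G)\to\mathbb C$.*

The index is that of $D_+$ with the APS boundary condition $1_{[0,\infty)}(A)(s|_N)=0$, measured as follows.

- In (a), $\operatorname{ind}_g(D)=\int\operatorname{ind}(D_\pi)\,d\nu_g(\pi)$. Here $\operatorname{ind}(D_\pi)$ is the Fredholm index on invariant sections with coefficients in a tempered representation $\pi$, and $\nu_g$ is the Fourier transform of $\tau_g$ (§4). For compact $G$ this is the character of the index at $g$.
- In (b), it is the von Neumann index.
- In (c), it is $\tau_g$ applied to the index class in $K_0(C_r^*G)$.

Where the earlier theorems for $A$ with a gap apply, the right side of (1.1) is the same as theirs, so the indices agree. Case (b) is essentially Ramachandran's theorem, and comes at no extra cost.

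**Theorem B.** *Every conjugacy class is tempered in every finitely generated subgroup of a finite direct product of groups of the following kinds:*

1. *mapping class groups of closed oriented surfaces with finitely many marked points;*
2. *finitely generated groups that virtually embed in right-angled Artin groups;*
3. *finitely generated groups hyperbolic relative to virtually nilpotent subgroups.*

This includes hyperbolic groups, braid groups, all finitely generated Coxeter groups [HW], and all lattices in rank-one simple linear Lie groups.

**Theorem C.** *There are a finitely presented group $G$, an element $g$, a connected free cocompact $G$-manifold $M$ of dimension four, and a twisted $\mathrm{Spin}^c$ Dirac operator on $M$, such that $A$ is invertible and*
$$\Big|\operatorname{Im}\frac2{\sqrt\pi}\int_1^T\operatorname{Tr}_g(Ae^{-s^2A^2})\,ds\Big|=\frac1\pi\log T+O(1)\qquad(T\to\infty).$$

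The boundary in Theorem C is disconnected, as [HWW] allows. I do not decide whether such divergence occurs on a universal cover. Nor do I decide whether classes in irreducible higher-rank lattices are tempered.

## 2. Kernels and small time

Let $\tilde D$ be the operator on the double of $M$, which contains $N\times(-1,1)$. Let $\mathcal D$ denote $A$ or $\tilde D$. Let $\mathcal E$ be the Fréchet space of functions $h$ on $\mathbb R$ whose Fourier transforms are smooth and satisfy $\int e^{a|s|}|\hat h^{(j)}(s)|\,ds<\infty$ for all $a,j$.

By finite propagation speed [CGT], every derivative of the kernel of $h(\mathcal D)$ is $O(e^{-a\,d(x,y)})$ for every $a$. The constants are continuous seminorms of $h\in\mathcal E$.

In cases (a) and (c), $G$ is compactly generated, and $|\gamma|$ is bounded by an affine function of $d(\operatorname{supp}\chi,\gamma\operatorname{supp}\chi)$. Hence, in trace norm,
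$$\|h(\mathcal D)(\gamma)\|_1\le p_a(h)\,e^{-a|\gamma|}\quad\text{for all }a, \tag{2.1}$$
with continuous seminorms $p_a$. In case (a) the same holds for all left and right derivatives in $\gamma$. Thus $\operatorname{TR}h(\mathcal D)$ lies in Harish-Chandra's Schwartz space, on which $\tau_g$ is continuous [HC]. In all three cases, $h\mapsto\operatorname{Tr}_gh(\mathcal D)$ is therefore continuous on $\mathcal E$.

Fix a smooth nonnegative radial cutoff on $\mathbb R^2$, supported in $|z|<1/10$ and equal to $1$ near $0$. For $t>0$, multiply the Gaussian $(4\pi t^2)^{-1}e^{-|z|^2/4t^2}$ by this cutoff and renormalise to a probability density $\rho$. Let $\omega(r)$ be its mass outside the disc of radius $r$. Define an even function $f$ and an odd function $F$ by
$$f(|\zeta|)=\int\rho(z)e^{-iz\cdot\zeta}dz,\qquad F(\lambda)=\frac2\pi\int_0^\infty\omega(r)\frac{\sin\lambda r}{r}\,dr.$$
Then $f(0)=1$, $|f|<1$ elsewhere, and $\hat f$ is supported in $[-\frac1{10},\frac1{10}]$.

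Without the cutoff, these functions would be $e^{-t^2\lambda^2}$ and $\operatorname{erf}(t\lambda)$. The difference between $\rho$ and the Gaussian tends to zero as $t\downarrow0$, with all derivatives and against every exponential weight. Therefore
$$f-e^{-t^2\lambda^2}\to0,\qquad F-\operatorname{erf}(t\lambda)\to0\qquad\text{in }\mathcal E. \tag{2.2}$$
With $\epsilon$ the grading, put
$$\Phi_t=\operatorname{TR}\big(\epsilon1_Mf(\tilde D)\big)+\tfrac12\operatorname{TR}\big(F(A)-\operatorname{erf}(tA)\big).$$

**Lemma 2.1.** $\lim_{t\downarrow0}\tau_g(\Phi_t)=\int_{M^g}c_g\,\mathrm{AS}_g(D)$.

*Proof.* The contribution of the second summand tends to zero by (2.2). Let $k$ be the kernel of $f(\tilde D)$. Unfolding the orbital integral turns the first contribution into
$$\int_Mc_g(x)\operatorname{str}\big(g\,k(g^{-1}x,x)\big)\,dx.$$
The supertrace is supported where $d(x,gx)\le1/10$. This set is $Z$-cocompact, because the map $xZ\mapsto xgx^{-1}$ is proper. So the integral is over a fixed compact set.

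The supertrace vanishes near $N$ by the product structure. We may therefore replace $1_M$ by a smooth function supported in the interior. By (2.2), we may then replace $k$ by the heat kernel. The local equivariant index theorem [BGV, Ch. 6] gives the limit. ∎

To prove Theorem A it now suffices to show that $\eta_g^t$ converges absolutely, that $h_g$ exists, and that for every $t>0$
$$\operatorname{ind}_g(D)+\tfrac12(h_g+\eta_g^t)=\tau_g(\Phi_t). \tag{$\star$}$$

## 3. A parametrix that needs no gap

The construction is a finite-propagation variant of those in [APS, HWW]. It applies to $L^2$ sections, and also to sections twisted by a unitary representation $(\pi,H_\pi)$, which we now define.

Let $L^2_\pi$ consist of the invariant sections $s$ of $E\otimes H_\pi$ with $\int\chi^2|s|^2<\infty$. Integration by parts is valid on $N$ and on the double, since $\int\chi^2\operatorname{div}V=0$ for invariant vector fields $V$. The wave equation preserves smooth invariant sections. Hence $\mathcal D_\pi$ is essentially self-adjoint, and $h(\mathcal D_\pi)$ acts by the kernel of $h(\mathcal D)$. The domain of $\mathcal D_\pi$ is $H^1$, by the Lichnerowicz formula. We omit $\pi$ in the rest of this section.

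A fundamental solution of $\partial_w+\lambda$ is
$$J_\lambda(w)=\begin{cases}e^{-\lambda w}1_{w>0},&\lambda\ge0,\\-e^{-\lambda w}1_{w<0},&\lambda<0.\end{cases}$$
Put
$$\kappa_\lambda(w)=\int\rho(w,s)e^{-is\lambda}ds,\qquad K_\lambda=\kappa_\lambda*J_\lambda.$$
Then $(\partial_w+\lambda)K_\lambda=\kappa_\lambda$. Since $|J_\lambda|\le1$, every $w$-derivative of $K_\lambda$ decreases rapidly in $\lambda$, uniformly in $w$.

The Fourier transform of $Q_\lambda=J_\lambda-K_\lambda$ is
$$q_\xi(\lambda)=\frac{1-f_\xi(\lambda)}{i\xi+\lambda},\qquad\text{where } f_\xi(\lambda)=f\big(\sqrt{\xi^2+\lambda^2}\big). \tag{3.1}$$
For $\lambda=0$ this follows by letting $\lambda\downarrow0$. Since $f(0)=1$, the function $q_\xi(\lambda)$ is entire, bounded on $\mathbb R^2$, and of exponential type at most $1/10$ in each variable. In particular, $Q_\lambda$ is supported in $|w|\le1/10$.

Let $\operatorname{sgn}_+$ be the sign function with $\operatorname{sgn}_+0=1$. Then
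$$K_\lambda(0)=\tfrac12\big(\operatorname{sgn}_+\lambda-F(\lambda)\big). \tag{3.2}$$
Indeed, for $\lambda\ge0$ we have $K_\lambda(0)=\iint_{w>0}\rho(w,s)e^{-\lambda(w+is)}\,dw\,ds$. Use polar coordinates and the identity
$$\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{-ae^{i\theta}}d\theta=\frac12-\frac1\pi\int_0^a\frac{\sin x}x\,dx,$$
which is checked by differentiating in $a$. The case $\lambda<0$ follows by symmetry.

Identify $E_-$ with $E_+$ on the collar using $\sigma$. Write $J,Q,K,\kappa$ for convolution in $u$ with the operator-valued functions $J_A,Q_A,K_A,\kappa_A$. Operators on the double act on sections over $M$ by extension by zero, followed by restriction.

Let $q(x)=(1-f(x))/x$. Let $\psi\in C_c^\infty(-\frac12,\frac12)$ equal $1$ on $[-\frac14,\frac14]$. Set
$$R=q(\tilde D)|_{E_-}+\psi K\psi,\qquad \mathrm{Dom}=\{s\in H^1(M,E_+):1_{[0,\infty)}(A)s(0)=0\}.$$

**Lemma 3.1.** *The operator $R$ maps $L^2$ boundedly into $\mathrm{Dom}$. We have $RD_+=1-S_0$ on $\mathrm{Dom}$ and $D_+R=1-S_1$, where*
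$$S_0=f(\tilde D)|_{E_+}-\psi\kappa\psi+\psi K\psi',\qquad S_1=f(\tilde D)|_{E_-}-\psi\kappa\psi-\psi'K\psi.$$

*Proof.* The function $xq(x)$ is bounded and $K$ is smoothing, so $R$ maps into $H^1$. By finite propagation, $q(\tilde D)=Q$ near $N$. Thus $Rs=J(\psi s)$ for $u<1/10$. Its value at $u=0$ lies in the range of $1_{(-\infty,0)}(A)$.

The formula for $S_1$ follows from $xq(x)=1-f(x)$ and $(\partial_u+A)K=\kappa$.

Let $s\in\mathrm{Dom}$, and let $\bar s$ be its extension by zero. The extension by zero of $D_+s$ is $\tilde D_+\bar s-\delta_0\otimes s(0)$. Applying $R$ to the first term gives $(1-S_0)s$. The second term gives $-\psi(u)J_A(u)s(0)$, which vanishes for $u>0$ by the boundary condition. ∎

The operator $S_0$ maps $L^2$ boundedly into $H^1$ and preserves $\mathrm{Dom}$. By density it maps $L^2$ into $\mathrm{Dom}$. The lemma also shows that $D_+$ is closed on $\mathrm{Dom}$, and that $D_+S_0=S_1D_+$ there.

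Suppose that a trace is defined on the terms of $S_0,S_1$ and satisfies
$$\operatorname{Tr}(\alpha K\beta)=\Big(\int_0^\infty\alpha\beta\,du\Big)\operatorname{Tr}K_A(0)\qquad\text{for }\alpha,\beta\in C_c^\infty(-\tfrac12,\tfrac12). \tag{3.3}$$
Since $2\int_0^\infty\psi\psi'=-1$, equation (3.2) gives
$$\operatorname{Tr}S_0-\operatorname{Tr}S_1=\operatorname{Tr}\big(\epsilon1_Mf(\tilde D)\big)-\tfrac12\operatorname{Tr}\big(\operatorname{sgn}_+A-F(A)\big). \tag{3.4}$$

## 4. Proof of Theorem A(a) and (b)

### 4.1 The measure $\nu_g$

In case (a), pull the action back along the finite covering, so that $G$ is the group of real points of a connected reductive algebraic group. Let $\mathfrak h$ be a Cartan subalgebra. For a Schwartz function $\Phi$ and strongly regular $\gamma$ in the corresponding Cartan subgroup, put
$$O_\Phi(\gamma)=|\det(1-\operatorname{Ad}\gamma)_{\mathfrak g/\mathfrak h}|^{1/2}\,\tau_\gamma(\Phi).$$
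We use three known results.

*Fourier inversion* (Arthur [Ar, Theorem 4.1], after Sally–Warner and Herb). There is a measure space $(\Lambda,d\pi)$ of representations such that
$$O_\Phi(\gamma)=\int_\Lambda\Psi(\gamma,\pi)\operatorname{tr}\pi(\Phi)\,d\pi.$$
The space $\Lambda$ is a countable union of families unitarily induced from irreducible tempered representations of Levi subgroups. Writing $\mu_\pi$ for the infinitesimal character, the measure of $\{|\mu_\pi|\le r\}$ grows polynomially in $r$. The function $\Psi$ is smooth in $\gamma$. Each $\gamma$-derivative is polynomially bounded in $|\mu_\pi|$, locally uniformly on the strongly regular set. (Arthur uses virtual characters, which we have split into their boundedly many terms.)

*Differential equations* [HC]. Each Weyl-invariant $p\in S(\mathfrak h_{\mathbb C})$ corresponds to a central element $z$ of the enveloping algebra with $\partial(p)O_\Phi=O_{z\Phi}$. We normalise $\mu_\pi$ so that $\operatorname{tr}\pi(z\Phi)=p(\mu_\pi)\operatorname{tr}\pi(\Phi)$.

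*Limit formula* [HC]. Take $\mathfrak h$ fundamental in the Lie algebra of $Z$. Take $X\in\mathfrak h$ such that $\gamma_s=g\exp(sX)$ is strongly regular for $0<s\le1$. There is $\varpi\in S(\mathfrak h_{\mathbb C})$ with $\tau_g(\Phi)=\lim_{s\downarrow0}\partial(\varpi)O_\Phi(\gamma_s)$ for all Schwartz $\Phi$.

**Lemma 4.1.** *There is a measure $\nu_g$ on $\Lambda$, with complex density $O(e^{c|\mu_\pi|})$ for some $c$, such that*
$$\tau_g(\Phi)=\int\operatorname{tr}\pi(\Phi)\,d\nu_g(\pi)$$
*whenever $\Phi$ is Schwartz and $\operatorname{tr}\pi(\Phi)=O(e^{-a|\mu_\pi|})$ for every $a$.*

*Proof.* Choose a homogeneous basis $(u_j)$ of $S(\mathfrak h_{\mathbb C})$ over the Weyl invariants. Write $Xu_j=\sum_kB_{jk}u_k$ with $B_{jk}$ invariant and homogeneous. Put $r=1+|\mu|$. Conjugating by $\operatorname{diag}(r^{\deg u_j})$ shows that $\|B(\mu)^n\|\le r^c(cr)^n$.

Let $v(s)=(\partial(u_j)O_\Phi(\gamma_s))_j$ and $w(s,\pi)=(\partial(u_j)\Psi(\gamma_s,\pi))_j$. The first two results above give
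$$v^{(n)}(s)=\int B(\mu_\pi)^nw(s,\pi)\operatorname{tr}\pi(\Phi)\,d\pi.$$
By the decay assumption, $|v^{(n)}(s)|=O(n!\,a^{-n})$ for every $a>0$, locally uniformly in $s\in(0,1]$. So $v$ extends to an entire function. Its Taylor series at $1$ gives
$$v(0+)=\int e^{-B(\mu_\pi)}w(1,\pi)\operatorname{tr}\pi(\Phi)\,d\pi.$$
Write $\varpi=\sum p_ju_j$ with $p_j$ invariant, and apply this identity to the corresponding functions $z_j\Phi$. The limit formula proves the lemma, with density $\sum_jp_j(\mu_\pi)\big(e^{-B(\mu_\pi)}w(1,\pi)\big)_j$. ∎

### 4.2 The formula for positive traces

Let $\operatorname{Tr}$ be either the semifinite trace $\operatorname{Tr}_e$ on invariant operators on $L^2$, or the operator trace on $L^2_\pi$ for $\pi\in\Lambda$.

In the second case, the isometry $s\mapsto\chi s$ into $L^2\otimes H_\pi$ carries $h(\mathcal D_\pi)$ to $\int_Gh(\mathcal D)(\gamma)\otimes\pi(\gamma)\,d\gamma$. Let $\Omega$ be the positive Casimir element of a maximal compact subgroup. Each irreducible representation of that subgroup occurs in $\pi$ with multiplicity at most a constant times its dimension. So $\pi(1+\Omega)^{-k}$ has trace norm bounded uniformly in $\pi$, for large $k$.

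Integrating by parts and using (2.1), we obtain
$$\|h(\mathcal D_\pi)\|_1\le p(h),\qquad \operatorname{Tr}h(\mathcal D_\pi)=\operatorname{tr}\pi\big(\operatorname{TR}h(\mathcal D)\big), \tag{4.1}$$
with a continuous seminorm $p$ on $\mathcal E$ independent of $\pi$. The same holds with the factor $\epsilon1_M$ inserted.

For either trace, $\operatorname{Tr}h(\mathcal D)$ is thus bounded by a continuous seminorm when $0\le h\in\mathcal E$. Apply this to the translates of one such $h$. It follows that the measure $\operatorname{Tr}1_{(\cdot)}(\mathcal D)$ has polynomial growth.

The kernel $\alpha(u)K_A(u-v)\beta(v)$ is therefore a smooth compactly supported function of $(u,v)$ with trace-class values. Expanding it in a Fourier series shows that $\alpha K\beta$ is trace class and satisfies (3.3).

So $S_0$ and $S_1$ are trace class. By Atiyah's parametrix argument [At, pp. 46–47], valid for any faithful normal semifinite trace, the kernel and cokernel projections have finite trace, and the index is $\operatorname{Tr}S_0-\operatorname{Tr}S_1$. Equation (3.4) becomes
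$$\operatorname{ind}+\tfrac12\operatorname{Tr}\big(\operatorname{sgn}_+A-\operatorname{erf}(tA)\big)=\operatorname{Tr}\big(\epsilon1_Mf(\tilde D)\big)+\tfrac12\operatorname{Tr}\big(F(A)-\operatorname{erf}(tA)\big). \tag{4.2}$$
Note also that
$$\operatorname{sgn}_+\lambda-\operatorname{erf}(t\lambda)=1_{\{0\}}(\lambda)+\frac2{\sqrt\pi}\int_t^\infty\lambda e^{-s^2\lambda^2}ds,\qquad \frac2{\sqrt\pi}\int_t^\infty|\lambda|e^{-s^2\lambda^2}ds\le e^{-t^2\lambda^2}. \tag{4.3}$$
For $\operatorname{Tr}_e$, Fubini's theorem and dominated convergence now give the convergence statements and $(\star)$. This proves (b).

### 4.3 Integration over $\Lambda$

We claim that there are $c,c'>0$ with
$$A_\pi^2\ge c|\mu_\pi|^2-c'\qquad\text{for all }\pi\in\Lambda. \tag{4.4}$$
Let $(X_i)$ be a basis of $\mathfrak g$ and put $\Delta=-\sum X_i^2$. Nelson's inequality [Ne] states that $\|\pi(z)v\|\le c_z\|\pi(1+\Delta)^kv\|$ if $\deg z\le2k$, uniformly in the unitary representation $\pi$. Applied to the squares of generators of the centre, it gives $\pi(1+\Delta)\ge c|\mu_\pi|^2$.

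For a smooth invariant section $s$, differentiating the invariance condition gives
$$\sum_i|\pi(X_i)s|^2\le c'(|\nabla s|^2+|s|^2)\qquad\text{on }\operatorname{supp}\chi.$$
Integrating and using the Lichnerowicz formula proves (4.4).

By (4.1) and (4.4), $\operatorname{Tr}e^{-sA_\pi^2}$ has Gaussian decay in $|\mu_\pi|$ for every $s>0$. Hence
$$\mathsf m=\int\operatorname{Tr}1_{(\cdot)}(A_\pi)\,d\nu_g(\pi)$$
is a complex Radon measure on $\mathbb R$ with $\int e^{-s\lambda^2}d|\mathsf m|<\infty$ for all $s>0$. Measurability in $\pi$ follows from (4.1).

Lemma 4.1 gives $\operatorname{Tr}_gh(A)=\int h\,d\mathsf m$ for $h=e^{-s\lambda^2}$ and for $h=\lambda e^{-s\lambda^2}$. Thus $h_g=\mathsf m(\{0\})$. By (4.3), $\eta_g^t$ converges absolutely and
$$h_g+\eta_g^t=\int\operatorname{Tr}\big(\operatorname{sgn}_+A_\pi-\operatorname{erf}(tA_\pi)\big)\,d\nu_g(\pi).$$

The right side of (4.2) is $\operatorname{tr}\pi(\Phi_t)$. The argument for (4.1) bounds $\operatorname{tr}\pi(z\Phi_t)$ uniformly in $\pi$ for each central $z$. So $\operatorname{tr}\pi(\Phi_t)$ is bounded and tends to zero as $|\mu_\pi|\to\infty$.

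The second term on the left of (4.2) has Gaussian decay. Since $\operatorname{ind}(D_\pi)$ is an integer, it is bounded and vanishes for large $|\mu_\pi|$. Therefore $\operatorname{tr}\pi(\Phi_t)$ itself has Gaussian decay, and Lemma 4.1 applies to $\Phi_t$. Integrating (4.2) against $\nu_g$ gives $(\star)$. This proves (a), and shows that $\operatorname{ind}_g(D)$ does not depend on the choices in Lemma 4.1. ∎

## 5. Proof of Theorem A(c)

### 5.1 An algebra carrying the trace

Let $C$ be the tempered class of $g$. We construct a substitute for Puschnigg's algebra [Pu].

Let $\mathcal H$ be a separable infinite-dimensional Hilbert space. Write elements of the von Neumann algebra $L(G)\bar\otimes B(\mathcal H)$ as $a=\sum a(\gamma)\gamma$. Let $|a|$ be the maximum of the operator norm and the $L^1$ norm for the trace $\tau_e\otimes\operatorname{Tr}$. Then
$$|bac|\le\|b\|\,|a|\,\|c\|,\qquad\|a(\gamma)\|_1\le|a|,\qquad\sum_\gamma\|a(\gamma)\|_{HS}^2\le|a|^2.$$
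Let $\mathcal I$ be the closure, for $|\cdot|$, of the finite sums with trace-class coefficients. It is a dense Banach ideal in $C_r^*G\otimes\mathcal K$.

An *$L$-word* is a nonempty product of elements $a$ that are supported in $B_L$ and satisfy $|a|\le\frac12$. Let $\mathcal A_L$ consist of the sums $\sum c_jw_j$ of $L$-words with $\sum|c_j|<\infty$. Give it the quotient norm $\|a\|_{(L)}=\inf\sum|c_j|$. These are Banach algebras, with contractive inclusions $\mathcal A_L\subset\mathcal A_{L+1}\subset\mathcal I$. Put $\mathcal A=\bigcup_L\mathcal A_L$.

Call a finite sum with bounded coefficients a *multiplier*. Multiplication by one maps each $\mathcal A_L$ boundedly into some $\mathcal A_{L'}$: absorb it into the first or last letter of each word.

**Proposition 5.1.**

1. *The series $\tau_g(a)=\sum_{\gamma\in C}\operatorname{Tr}a(\gamma)$ converges absolutely and is bounded on each $\mathcal A_L$. We have $\tau_g(ab)=\tau_g(ba)$ if $a\in\mathcal A$ and $b$ is in $\mathcal A$ or is a multiplier.*
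2. *For $a\in\mathcal A$, the norms $\|a\|_{(L)}$ decrease to $2|a|$.*
3. *The algebra $\mathcal A$ is dense and holomorphically closed in $C_r^*G\otimes\mathcal K$. Thus $\tau_g$ is defined on $K_0(C_r^*G)$.*

*Proof.* (1) Choose $\varepsilon$ with $e^{2\varepsilon L}\le2$, and choose $m$ as in (1.2). Split an $L$-word $w$ with $k\ge m$ letters into $m$ nonempty blocks $b_i$, each with at most $2k/m$ letters. Put $f_i(\gamma)=\|b_i(\gamma)\|_{HS}$. Since $m\ge2$,
$$\sum_{\gamma\in C}\|w(\gamma)\|_1\le\sum_{\gamma\in C}(f_1*\dots*f_m)(\gamma)\le c\,e^{2\varepsilon Lk}2^{-k}\le c.$$
For $k<m$ the sum is at most $\#B_{mL}$. This proves boundedness. The trace identity extends from finite sums by continuity.

(2) Clearly $\|a\|_{(L)}\ge2|a|$, with equality if $a$ is supported in $B_L$. Finitely supported elements are dense in each $\mathcal A_L$, and the claim follows.

(3) If $1+a$ is invertible in the unitised $C^*$-algebra, it is invertible in the unitisation of the ideal $\mathcal I$. Choose $b\in\mathcal A$ with $|(1+b)(1+a)-1|<\frac12$. By (2) and a Neumann series, $1+a$ is invertible in some unitised $\mathcal A_L$. By compactness, one $L$ serves for all resolvents along a contour. The same argument applies to matrices, with $\mathcal H^n$ in place of $\mathcal H$. ∎

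For trace-class $S$, decomposition into rank-one operators gives
$$\|S\gamma\|_{(1)}\le2^{|\gamma|+1}\|S\|_1,\qquad\|S\otimes a\|_{(L)}\le\|S\|_1\|a\|_{(L)}. \tag{5.1}$$
For the first bound, write a rank-one operator times $\gamma$ as a product of rank-one operators times generators.

### 5.2 The index formula

Take for $\mathcal H$ the $L^2$ sections on $M$ or on $N$. The map $T\mapsto\sum T(\gamma)\gamma$ is an isometric $*$-homomorphism on invariant operators. It carries $\operatorname{Tr}_g$ to $\tau_g$, and it carries bounded operators of finite propagation to multipliers. By (2.1) and (5.1), $h\mapsto h(A)$ is continuous from $\mathcal E$ to $\mathcal A_1$.

By the gap and Proposition 5.1(3), the projection $P$ onto $\ker A$ lies in $\mathcal A$. The gap also gives $|e^{-sA^2}(1-P)|\to0$. So $\|e^{-s_0A^2}(1-P)\|_{(L)}<1$ for some $s_0$ and $L$. Hence $e^{-sA^2}-P$ and $Ae^{-sA^2}$ decay exponentially in $\mathcal A_L$. This proves the convergence statements, and (4.3) gives
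$$h_g+\eta_g^t=\tau_g\big(\operatorname{sgn}_+A-\operatorname{erf}(tA)\big). \tag{5.2}$$

Next we show that $\alpha K\beta\in\mathcal A$. By (3.1),
$$K_A(w)=K_0(w)P+\frac1{2\pi}\int e^{iw\xi}k_\xi\,d\xi,\qquad k_\xi=\sum_{j\ge1}b_\xi^j\,q_\xi(A),\qquad b_\xi=(1-P)f_\xi(A).$$
The family $b_\xi$ is continuous and rapidly decreasing in some $\mathcal A_L$. By the gap, $\sup_\xi\|b_\xi\|<1$. Choose $n$ with $\sup_\xi|b_\xi^n|<\frac14$. By Proposition 5.1(2) and Dini's theorem, $\sup_\xi\|b_\xi^n\|_{(L)}\le\frac23$ for large $L$.

The $q_\xi(A)$ form a bounded continuous family of multipliers with a common support. So $k_\xi$ is continuous and rapidly decreasing in a single $\mathcal A_L$.

The operator $\alpha K\beta$ is thus the sum of $(\alpha K_0\beta)\otimes P$ and an integral of rank-one operators in $u$ tensored with $k_\xi$. By (5.1) it lies in $\mathcal A$, and (3.3) holds for $\tau_g$.

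It follows that $S_0$, $S_1$ and $D_+S_0$ lie in $\mathcal A$, and that $R$ is a multiplier plus an element of $\mathcal A$. The index class is given by the usual Connes–Skandalis idempotent:
$$\left[\begin{pmatrix}S_0^2&S_0(1+S_0)R\\D_+S_0&1-S_1^2\end{pmatrix}\right]-\left[\begin{pmatrix}0&0\\0&1\end{pmatrix}\right].$$
Its pairing with $\tau_g$ is $\tau_g(S_0^2)-\tau_g(S_1^2)$. Since $S_0-S_0^2=R(D_+S_0)$ and $S_1-S_1^2=(D_+S_0)R$, this equals $\tau_g(S_0)-\tau_g(S_1)$. Now (3.4) and (5.2) give $(\star)$. ∎

## 6. Proof of Theorem B

For each of the three kinds of group and each $\varepsilon$, we prove (1.2) for *all sufficiently large* $m$. This property passes to finitely generated subgroups, because the inclusion is Lipschitz and each class lies in an ambient class. It passes to finite products, by applying the inequality in one factor at a time.

Below, $\operatorname{poly}(L)$ denotes a polynomial bound that may depend on everything except $L$ and the $f_k$.

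### 6.1 Relatively hyperbolic groups

A group of kind 3 has property RD [CR]: convolution by $f$ supported in $B_L$ has norm at most $\operatorname{poly}(L)\|f\|_2$. It also acts properly on a hyperbolic space of bounded geometry [DY]. So, for a base point $o$, the number of $\gamma$ with $d(o,\gamma o)\le r$ grows at most exponentially in $r$.

Let $\gamma=s_1\cdots s_m\in C$ with $s_k\in B_L$. In a hyperbolic space, an isometry $\gamma$ moves the midpoint of $[o,\gamma o]$ by at most its infimal displacement plus a constant. This bound depends only on $C$.

Spelling out the $s_k$ gives a path of length $O(mL)$ from $o$ to $\gamma o$. It passes within $O(\log(mL))$ of that midpoint [BH, III.H.1.6]. So some $s_i$ factors as $uv$, with $u,v\in B_L$, such that the cyclic permutation
$$y=v\,s_{i+1}\cdots s_ms_1\cdots s_{i-1}\,u$$
moves $o$ by $O(\log(mL))$.

There are at most $(\#B_L)^2\operatorname{poly}(L)$ choices of $(i,u,v,y)$. By RD, each contributes at most
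$$f_i(uv)\,(f_{i+1}*\dots*f_{i-1})(v^{-1}yu^{-1})\le\operatorname{poly}(L)\prod_k\|f_k\|_2.$$
For large $m$ we have $(\#B_L)^2\le e^{\varepsilon mL/2}$ for all $L$. This proves (1.2).

### 6.2 A cubical criterion

Let $X$ be the vertex set of a finite-dimensional CAT(0) cube complex, with its combinatorial metric and median. Call two ordered pairs of vertices *parallel* if they are separated by the same oriented walls. Consider the following conditions on a finitely generated group $G$.

**(M)** There are a quasi-isometric embedding $\iota:G\to X$ and a map $\mu:G^3\to G$. Up to bounded error, $\mu$ is left-equivariant and $\iota$ carries $\mu$ to the median.

**(P)** For each $r$ there is a finite set $\Omega\subset G$ with the following property. If $(\iota a,\iota b)$ and $(\iota c,\iota d)$ are within $r$ of parallel pairs, then $c^{-1}d\in\Omega\,a^{-1}b\,\Omega$.

**(L)** Each conjugate $\gamma$ of $g$ equals $x^{-1}gx$ for some $x$ with $|x|=O(1+|\gamma|)$.

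**Proposition 6.1.** *Under (M), (P) and (L), for each $\varepsilon>0$ the class of $g$ satisfies (1.2) for all large $m$.*

The idea is to cut the $s_k$ into pieces such that, apart from pieces of small total length, each piece occurs in exactly two different $s_k$.

*Proof.* Fix integers $m,n\ge2$ and put $r=mn$. The letter $c$ denotes constants depending only on $G$ and $g$. Terms $O(1)$ may depend on $m,n$, but not on $L$. All indices below are bounded in terms of $m,n$.

Let $s_1\cdots s_m\in C$ with $s_k\in B_L$, and extend the sequence periodically. By (L), choose $x_0$ with $|x_0|\le cmL$ and $x_0s_1\cdots s_m=gx_0$. Define $x_k=x_{k-1}s_k$ for $k\in\mathbb Z$. Then $x_{k+m}=gx_k$.

*Step 1: cutting.* Identify each vertex with the set of walls separating it from $\iota e$. Medians are then given by majority vote. Let $W_k$ correspond to $\iota x_k$. For $a\le b$ put
$$I_{a,b}=W_a\cap\dots\cap W_b,\qquad P_{a,b}=I_{a-1,a}\cup I_{a,b},\qquad Q_{a,b}=I_{b,b+1}\cup I_{a,b}.$$
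These sets are vertices given by iterated medians. An intersection is a median with $\iota e$, and a union of two subsets of $W_k$ is a median with $W_k$.

Let $\beta_{a,b}=I_{a,b}\setminus(W_{a-1}\cup W_{b+1})$. As in a persistence barcode, this is the set of walls that appear at step $a$ and next disappear at step $b+1$. We have
$$P_{a,b}=P_{a,b+1}\sqcup\beta_{a,b},\qquad Q_{a,b}=Q_{a-1,b}\sqcup\beta_{a,b}. \tag{6.1}$$

Evaluate the same median expressions in $G$, using $\mu$, $e$ and the $x_k$. This gives elements $p_{a,b},q_{a,b}$ whose images under $\iota$ are within $O(1)$ of $P_{a,b},Q_{a,b}$. We take $p_{a,a}=q_{a,a}=x_a$.

By (M), $\mu$ is coarsely Lipschitz. Also $g$ moves $e$ by a fixed distance. Hence shifting both indices by $m$ agrees, up to $O(1)$, with left multiplication by $g$.

Put
$$y_{a,b}=p_{a,b+1}^{-1}p_{a,b},\qquad z_{a,b}=q_{a-1,b}^{-1}q_{a,b},\qquad t_k=q_{k-1-r,k-1}^{-1}\,p_{k,k+r}.$$
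Telescoping gives
$$s_k=z_{k-1,k-1}^{-1}z_{k-2,k-1}^{-1}\cdots z_{k-r,k-1}^{-1}\;t_k\;y_{k,k+r-1}\cdots y_{k,k}. \tag{6.2}$$

Form a multigraph with vertex set $\mathbb Z/m$. Its edges are the pairs $(a,b)$ with $0\le b-a<r$, modulo simultaneous shifts by $m$. The edge $\mathsf e=(a,b)$ joins $a$ to $b+1$. Let $y_{\mathsf e}=y_{a,b}$, using the representative with $1\le a\le m$.

By (6.1), (P) and the shift property, every $z_{a,b}$ in (6.2) satisfies
$$z_{a,b}=\omega\,y_{\mathsf e}\,\omega',\qquad|\omega|+|\omega'|=O(1). \tag{6.3}$$

*Step 2: the $t_k$ are short.* The vertices $Q_{k-1-r,k-1}$ and $P_{k,k+r}$ differ only by walls in the two sets
$$I_{k-1-r,k-1}\setminus W_k,\qquad I_{k,k+r}\setminus W_{k-1}.$$
For $1\le k\le r$, the sets of the first kind are pairwise disjoint subsets of $W_0$. Those of the second kind are pairwise disjoint subsets of $W_r$.

Since $x_r=g^nx_0$, we have $\#W_0+\#W_r\le cmL+O(1)$. Also $|t_{k+m}|=|t_k|+O(1)$. As $1\le k\le r$ covers $n$ periods,
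$$\sum_{k=1}^m|t_k|\le cmL/n+O(1). \tag{6.4}$$

*Step 3: the loops are short.* The loops of the multigraph are the edges $(a,a+jm-1)$ with $1\le a\le m$ and $1\le j\le n$. Fix $j$, and let $1\le a<a'\le m$. Take walls $h\in\beta_{a,a+jm-1}$ and $h'\in\beta_{a',a'+jm-1}$.

The vertices $\iota e$, $W_{a'-1}$, $W_{a'}$ and $W_{a+jm}$ contain, respectively, neither wall, only $h$, both walls, and only $h'$. So $h$ and $h'$ cross.

Thus, for each $j$, at most $\dim X$ of the sets $\beta_{a,a+jm-1}$ are nonempty. Each has at most $cL$ elements. Therefore
$$\sum_{\mathsf e\text{ a loop}}|y_{\mathsf e}|\le cnL+O(1). \tag{6.5}$$

*Step 4: counting.* Fix the above choices for every tuple $(s_k)$. Its *type* consists of $t_1,\dots,t_m$, the labels $y_{\mathsf e}$ of the loops, and the corrections in (6.3). By (6.4) and (6.5), the number of types is at most
$$\operatorname{poly}(L)\exp\big(c\,mL\,(1/n+n/m)\big).$$
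Choose $n$ large. Then for all large $m$ this is at most $\operatorname{poly}(L)\,e^{\varepsilon mL/2}$.

Fix a type. By (6.2) and (6.3), $s_k$ is a function $\Theta_k$ of the labels $y_{\mathsf e}$ of the non-loop edges at $k$.

On the label tuples that actually occur, $\Theta_k$ is at most $\operatorname{poly}(L)$-to-one. To see this, note that all the vertices $P_{k,b}$ and $Q_{a,k-1}$ lie in the interval between $W_{k-1}$ and $W_k$. By (M), the images of $x_{k-1}^{-1}p_{k,b}$ and $x_{k-1}^{-1}q_{a,k-1}$ lie within $O(1)$ of the interval $[\iota e,\iota s_k]$. By Dilworth's theorem, an interval of length $\ell$ has at most $(\ell+1)^{\dim X}$ vertices. Given $s_k$, there are therefore only $\operatorname{poly}(L)$ choices for these group elements. Together with the type, they determine the labels at $k$.

Let $F_k=f_k\circ\Theta_k$ on the label tuples that occur, and $F_k=0$ elsewhere. Then $\|F_k\|_2\le\operatorname{poly}(L)\|f_k\|_2$. Every variable occurs in exactly two of the $F_k$. So the contribution of this type is at most
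$$\sum_{(y_{\mathsf e})}\prod_kF_k\le\prod_k\|F_k\|_2.$$
This is Finner's inequality [Fi]. It follows by merging two functions at a time, applying Cauchy–Schwarz in their common variables. Summing over types proves (1.2). ∎

### 6.3 Virtually special groups

A group of kind 2 embeds in a wreath product $A_0^k\rtimes\mathrm{Sym}(k)$ with $A_0$ a right-angled Artin group. It suffices to treat this wreath product. It acts properly and cocompactly on the universal cover of the Salvetti complex of $A_0^k$, which gives (M).

Parallel pairs are opposite sides of a product of two intervals. Opposite edges of a square carry the same generator. This gives (P).

For (L), use the CAT(0) metric and the convex function $d_g(y)=d(y,gy)$. The centraliser $Z$ acts cocompactly on each sublevel set of $d_g$. So the set $\{d_g\le\min d_g+1\}$ lies in a bounded neighbourhood of the minimum set. Convexity then gives $d(y,Zo)\le c(1+d_g(y))$ for all $y$, where $o$ is a base point. Taking $y=xo$, where $\gamma=x^{-1}gx$, proves (L).

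### 6.4 Mapping class groups

Sporadic mapping class groups are virtually free and are covered by §6.3. For the other surfaces $S$, condition (M) is Petyt's theorem [Pe, Theorem A], with $\mu$ the Behrstock–Minsky centroid [BM]. Condition (L) is Tao's linear conjugator bound [Ta]. It remains to prove (P).

A *domain* is an essential subsurface with a curve graph, including annuli and $S$ itself. For an annulus $Y$, the symbol $\partial Y$ means its core. A multicurve *cuts* $Y$ if it has nonempty projection to $Y$. We use the following standard facts about the projection distances $d_Y$ [MM, BM, BKMM].

1. Curve graphs are uniformly hyperbolic, and centroids project to coarse centres.
2. If all $d_Y(x,y)$ are bounded, so is $d(x,y)$. For given $x,y$, only finitely many $d_Y(x,y)$ exceed a certain uniform threshold.
3. If $d_V(x,y)$ is large and $\partial V$ cuts $W$, then in the curve graph of $W$ it lies near a geodesic between the projections of $x$ and $y$. This combines the Behrstock inequality and the bounded geodesic image theorem.
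4. Suppose that $d_W(x,\zeta)$ and $d_W(y,\zeta)$ are bounded for all $W$ cut by a multicurve $\zeta$. Then $y$ is at bounded distance from $h'x$, where $h'$ is a product of twists about $\zeta$ and mapping classes supported in components of $S\setminus\zeta$. This is the structure of product regions.

Let $a,b,c,d$ be as in (P). From now on, "bounded" means bounded in terms of $S$ and $r$. We find $h$ with $d(ha,c)$ and $d(hb,d)$ bounded. This implies (P).

In the cyclic order $a,b,d,c$, each point is coarsely the centroid of itself and its two neighbours. By fact 1, the four corresponding Gromov products are bounded in every curve graph. It follows that
$$|d_Y(a,b)-d_Y(c,d)|,\qquad|d_Y(a,c)-d_Y(b,d)|,\qquad\min\{d_Y(a,b),d_Y(a,c)\}$$
are bounded, the last by the four-point condition. For a large threshold $T$, put
$$\mathcal U=\{Y:d_Y(a,b)>T\},\qquad\mathcal V=\{Y:d_Y(a,c)>T\}.$$

Let $U\in\mathcal U$ and $V\in\mathcal V$. Then $U\ne V$. If $\partial V$ cut $U$, then fact 3, applied to $(a,c)$ and to $(b,d)$, would put it near both $a$ and $b$ in the curve graph of $U$. This is impossible. Likewise $\partial U$ does not cut $V$. So $U$ and $V$ are disjoint.

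Let $Y_1,\dots,Y_k$ be the components of the subsurface filled by $\mathcal U$, where an isolated annulus counts as a component. Let $\zeta$ be their boundary multicurve. Each member of $\mathcal U$ is nested in some $Y_i$, and no member of $\mathcal V$ is.

Suppose $\zeta$ cuts $W$. Then $W$ is nested in no $Y_i$, so $W\notin\mathcal U$. Some curve of $W$ crosses $\zeta$, and hence crosses a curve of some $U\in\mathcal U$. Since $W$ is not nested in $U$, the multicurve $\partial U$ cuts $W$. It does not cross $\zeta$. By fact 3, applied to $(a,b)$ and to $(c,d)$, all four points project near $\zeta$ in $W$.

Apply fact 4 to $a$ and $c$, obtaining $h'$. Delete from $h'$ the factors supported in the non-annular $Y_i$. Then adjust the twists about $\zeta$, so that the resulting element $h$ has $d_W(ha,c)$ bounded for every annulus $W$ about a curve of $\zeta$.

Write $x\approx y$ if $d_W(x,y)$ is bounded. We check that $ha\approx c$ and $hb\approx d$ for every domain $W$.

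- *$\zeta$ cuts $W$.* Since $h$ preserves $\zeta$, the points $ha,hb,c,d$ all project near $\zeta$.
- *$W$ is nested in a non-annular $Y_i$.* Then $h$ acts coarsely trivially on the curve graph of $W$, and $W\notin\mathcal V$. So $ha\approx a\approx c$ and $hb\approx b\approx d$.
- *$W$ is nested in another component of $S\setminus\zeta$, or is an annulus about $\zeta$ that is not in $\mathcal U$.* By construction $ha\approx c$. Neither $W$ nor $h^{-1}W$ is in $\mathcal U$, so $hb\approx ha$ and $c\approx d$.
- *$W\in\mathcal U$ is an annulus about $\zeta$.* Then $ha\approx c\approx a$. The element $h$ commutes with the twist about $W$, which acts coboundedly on the annular graph. So $h$ moves every point of that graph by a bounded amount, and $hb\approx b\approx d$.

Fact 2 now proves (P). This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

As in [PS2], we prescribe the intersection of a conjugacy class with a subgroup, and induce. The new ingredient is an operator that is invertible on a nonamenable cover, although an eigenvalue of its flat twists crosses zero.

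Let $\Sigma$ be a closed hyperbolic surface. Put $H=\pi_1\Sigma$, and let $\varphi:H\to\mathbb Z$ be a surjection.

**The group.** We construct a finitely presented group $G\supset H$ and a conjugacy class $C$ with
$$C\cap H=\{\varphi>0\}. \tag{7.1}$$
Enumerate $\{\varphi>0\}$ recursively as $h_1,h_2,\dots$. Put $g=h_1$, and form the multiple HNN extension
$$G_1=\langle H,t_1,t_2,\dots\mid t_ih_it_i^{-1}=g\rangle.$$
By Bass–Serre theory, two elements of $H$ that are conjugate in $G_1$ are linked by conjugations in $H$ and replacements $h_i^k\leftrightarrow g^k$. These preserve the sign of $\varphi$. So (7.1) holds in $G_1$.

Killing $H$ retracts $G_1$ onto the free group on the $t_i$. Thus no nontrivial element of $H$ is conjugate into that free group. Amalgamate $G_1$ with the free group on $a,b$ along $t_i=a^iba^{-i}$. Each nontrivial element of $H$ fixes exactly one vertex of the new Bass–Serre tree, so (7.1) persists.

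The amalgam is finitely generated and recursively presented. By Ol'shanskii and Sapir [OS], every such group embeds in a finitely presented group in such a way that non-conjugate elements remain non-conjugate. This gives $G$.

**The operator.** Let $Y\to\Sigma$ be the circle bundle of degree one, with a connection of constant curvature and fibres of length $2\pi\ell$. Pull back the canonical $\mathrm{Spin}^c$ structure of $\Sigma$. Let $A_\theta$ be the Dirac operator on $Y$, twisted by the flat line bundle of the character $e^{i\theta\varphi}$.

The formula for Dirac operators on circle bundles [AB, §4] reads, in dimension three,
$$A_\theta=A^h_\theta+\ell^{-1}A^v+c.$$
Here $c$ is a nonzero constant multiple of $\ell$, and $A^h_\theta$ anticommutes with $A^v$. On the $k$-th Fourier mode along the fibres, $(A^v)^2=k^2$. On the zero mode, $A_\theta^h$ is the twisted Dolbeault–Dirac operator of $\Sigma$. Its nonzero spectrum consists of the numbers $\pm\sqrt\lambda$, with $\lambda$ in the nonzero spectrum of the twisted scalar Laplacian.

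The same formula holds on the $H$-cover $N_0$ of $Y$. The Laplacian of the hyperbolic plane is at least $1/4$. So, for $\ell\le1$, the lifted operator has spectrum in
$$\{c\}\cup\{x:|x-c|\ge\tfrac12\}.$$
It is therefore invertible when $\ell$ is small.

On $\Sigma$, the lowest twisted eigenvalue $\lambda_0(\theta)$ is simple and analytic near $0$, and vanishes there only at $\theta=0$. For small $\ell$ we can thus choose a small $\theta_0>0$ with $\lambda_0(\theta_0)=c^2$ and $\lambda_0'(\theta_0)\ne0$. Then $A_{\theta_0+\theta}$ has a simple eigenvalue $e(\theta)$ with $e(0)=0$ and $e'(0)\ne0$. For small $\theta$, its other eigenvalues stay away from zero.

Let $N=G\times_HN_0$, and let $A$ be the lift of $A_{\theta_0}$ to $N$. It is invertible.

**The manifold.** The manifold $Y$ bounds the disc bundle $W$, which is a complex surface. The group $H^2(Y;\mathbb Z)$ is torsion-free, and $H^2(\Sigma;\mathbb Z)$ maps to zero in it. So our $\mathrm{Spin}^c$ structure and the one induced from $W$ both have zero first Chern class, and they agree. The flat bundle also extends over $W$.

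Take interior connected sums of $W$ with enough copies of $S^1\times S^3$ that the inclusion $H\subset G$ extends to a surjection of the fundamental group onto $G$. Extend the metric and connections, with product form near the boundary. The associated $G$-cover $M$ is connected and has boundary $N$.

**Divergence.** Let $h_T(\lambda)=\operatorname{erf}(T\lambda)-\operatorname{erf}(\lambda)$, which lies in $\mathcal E$. The normalised integral in Theorem C equals $\operatorname{Tr}_gh_T(A)$. The function $\operatorname{TR}h_T(A)$ is supported in $H$, and is summable by (2.1). Put
$$a_n=\sum_{\gamma\in H,\ \varphi(\gamma)=n}\operatorname{TR}(h_T(A))(\gamma).$$
Summing the kernel over the deck group gives
$$u_T(\theta):=\operatorname{Tr}h_T(A_{\theta_0+\theta})=\sum_na_ne^{in\theta}.$$
The function $u_T$ is real and smooth. So (7.1) gives
$$\operatorname{Im}\operatorname{Tr}_gh_T(A)=\operatorname{Im}\sum_{n>0}a_n=-\frac1{4\pi}\,\mathrm{p.v.}\!\int_{-\pi}^\pi u_T(\theta)\cot\frac\theta2\,d\theta.$$

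For $T\ge1$ we have $|h_T(\lambda)|\le e^{-\lambda^2}$, so $u_T$ is uniformly bounded. Outside a fixed neighbourhood of zero, $h_T'(\lambda)=O(e^{-\lambda^2/2})$ uniformly in $T$. The eigenvalues of $A_\theta$ are uniformly Lipschitz in $\theta$. Hence, on a fixed interval $|\theta|\le\theta_1$, the function $u_T(\theta)-\operatorname{erf}(Te(\theta))$ is Lipschitz uniformly in $T$.

Up to a bounded error, the principal value is therefore
$$\int_{-\theta_1}^{\theta_1}\operatorname{erf}(Te(\theta))\,\frac2\theta\,d\theta=\pm4\log T+O(1).$$
This proves Theorem C. ∎

## References

- [AB] B. Ammann, C. Bär, *The Dirac operator on nilmanifolds and collapsing circle bundles*, Ann. Global Anal. Geom. 16 (1998).
- [APS] M. Atiyah, V. Patodi, I. Singer, *Spectral asymmetry and Riemannian geometry I*, Math. Proc. Cambridge Philos. Soc. 77 (1975).
- [Ar] J. Arthur, *On the Fourier transforms of weighted orbital integrals*, J. reine angew. Math. 452 (1994), 163–217.
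- [At] M. Atiyah, *Elliptic operators, discrete groups and von Neumann algebras*, Astérisque 32–33 (1976).
- [BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer.
- [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer.
- [BKMM] J. Behrstock, B. Kleiner, Y. Minsky, L. Mosher, *Geometry and rigidity of mapping class groups*, Geom. Topol. 16 (2012).
- [BM] J. Behrstock, Y. Minsky, *Centroids and the rapid decay property in mapping class groups*, J. London Math. Soc. 84 (2011).
- [CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).
- [CR] I. Chatterji, K. Ruane, *Some geometric groups with rapid decay*, GAFA 15 (2005).
- [CWXY] X. Chen, J. Wang, Z. Xie, G. Yu, *Delocalized eta invariants, cyclic cohomology and higher rho invariants*, arXiv:1901.02378.
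- [DY] F. Dahmani, A. Yaman, *Bounded geometry in relatively hyperbolic groups*, New York J. Math. 11 (2005).
- [Fi] H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992).
- [HC] Harish-Chandra, *Discrete series for semisimple Lie groups II*, Acta Math. 116 (1966); *Harmonic analysis on real reductive groups I*, J. Funct. Anal. 19 (1975).
- [HW] F. Haglund, D. Wise, *Coxeter groups are virtually special*, Adv. Math. 224 (2010).
- [HWW] P. Hochs, B.-L. Wang, H. Wang, *An equivariant Atiyah–Patodi–Singer index theorem for proper actions I, II*, arXiv:1904.11146, arXiv:2006.08086.
- [Lo] J. Lott, *Delocalized $L^2$-invariants*, J. Funct. Anal. 169 (1999).
- [MM] H. Masur, Y. Minsky, *Geometry of the complex of curves II*, GAFA 10 (2000).
- [Ne] E. Nelson, *Analytic vectors*, Ann. of Math. 70 (1959).
- [NPRS] P. Nowak, S. Pooya, S. Raum, A. Skalski, *Delocalised traces on Hecke algebras of right-angled, hyperbolic type*, arXiv:2511.22164.
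- [OS] A. Ol'shanskii, M. Sapir, *The conjugacy problem and Higman embeddings*, Mem. Amer. Math. Soc. 170 (2004).
- [Pe] H. Petyt, *Mapping class groups are quasicubical*, arXiv:2112.10681.
- [PPST1] P. Piazza, H. Posthuma, Y. Song, X. Tang, *Higher orbital integrals, rho numbers and index theory*, arXiv:2108.00982.
- [PPST2] P. Piazza, H. Posthuma, Y. Song, X. Tang, *Delocalized eta invariants of the signature operator on G-proper manifolds*, arXiv:2307.09252.
- [PS1] P. Piazza, T. Schick, *Bordism, rho-invariants and the Baum–Connes conjecture*, arXiv:math/0407388.
- [PS2] P. Piazza, T. Schick, *Groups with torsion, bordism and rho-invariants*, arXiv:math/0604319.
- [Pu] M. Puschnigg, *New holomorphically closed subalgebras of $C^*$-algebras of hyperbolic groups*, arXiv:0904.3675.
- [Ra] M. Ramachandran, *Von Neumann index theorems for manifolds with boundary*, J. Differential Geom. 38 (1993).
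- [Ta] J. Tao, *Linearly bounded conjugator property for mapping class groups*, GAFA 23 (2013).
- [XY] Z. Xie, G. Yu, *Delocalized eta invariants, algebraicity, and K-theory of group $C^*$-algebras*, arXiv:1805.07617.
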